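\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, paralist}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
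\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\title{Koszul homology of licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the Koszul homology of every licci ideal, in any codimension and any characteristic. We resolve the homology modules using vertex operators, express their Betti numbers as counts of lattice points, and describe the homology algebra modulo the maximal ideal. For codimension 3 Gorenstein ideals, we split the pure filtration of Sam and Weyman in large characteristic and determine exactly when the Betti numbers depend on the characteristic.
\end{abstract}

\section*{Introduction.}

For an ideal in the linkage class of a complete intersection (a licci ideal), of any codimension and in any noetherian local ring, we determine the Koszul homology modules $\rH_j$. A chain of links from the ideal to a complete intersection produces a vector $\beta$ in a lattice, together with explicit complexes built from vertex operators. The minimal free resolution of $\rH_j$ is the minimal part of one of these complexes. Its Betti numbers count lattice points that satisfy two quadratic inequalities depending on $\beta$ and $j$, and the characteristic enters only through the vanishing of certain binomial coefficients. The same lattice points give a basis for the homology algebra modulo the maximal ideal, and its multiplication table up to signs. The statements are Theorems~\ref{thm:main} and~\ref{thm:licci}.

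Huneke \cite{huneke} proved that the Koszul homology of a licci ideal in a Gorenstein ring is Cohen--Macaulay. Explicit descriptions are due to Avramov--Herzog \cite{ah} for perfect ideals of codimension 2 and to Sam--Weyman \cite{sw} for Gorenstein ideals of codimension 3, where the homology is filtered by modules with pure resolutions. The paper \cite{sw} also gives a presentation of $\rH_1$ for the Huneke--Ulrich ideals. All of these ideals are licci, and we know of no earlier description for the whole class, even in codimension 3. We do not claim a pure filtration in general. For $2n+1$ Pfaffians we obtain a direct sum decomposition into pure modules when the characteristic is $0$ or larger than $n$. In smaller characteristic we find extra syzygies, which show that the filtration of \cite{sw} cannot hold over $\bZ$ as stated there (Theorem~\ref{thm:pfaffian} and Remark~\ref{rmk:correction}).

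The root system that we use, and the idea that two linked ideals are two sets of coordinates of one vector in a fundamental representation, come from Guerrieri--Ni--Weyman \cite{gnw1, gnw2}; see also \cite{nw}. They classify licci ideals $I$ of codimension 3 in characteristic 0, resolve $R/I$, and conjecture a similar classification in higher codimension. We prove the one existence statement of this kind that we need. Our vertex operators are the standard ones of Frenkel--Kac \cite{fk} and Borcherds \cite{borcherds}. The new point is that they realize the canonical truncations of the Koszul complex.

\section{Koszul homology.}

Throughout, $(R,\fm,k)$ is a noetherian local ring. If $f=(f_1,\dots,f_m)$ generates the ideal $I$, then $\bK(f)$ denotes the exterior algebra on $e_1,\dots,e_m$ with differential $e_i\mapsto f_i$. Two generating sequences of the same length differ by an element of $\GL_m(R)$. We write $\rH_\bullet(I;R)$ for the homology algebra of a minimal generating sequence. If $f$ has $s$ more terms than a minimal one, then $\rH_\bullet(\bK(f))\cong \rH_\bullet(I;R)\otimes\bigwedge^\bullet R^s$.

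Let $\fa$ be generated by a regular sequence of length $c$. Ideals $I,J$ are {\bf linked} by $\fa$ if $I=\fa:J$ and $J=\fa:I$. We allow the unit ideal, so $\fa$ is linked to $R$. A proper ideal of grade $c$ is {\bf licci} if a chain of such links joins it to $R$. If $m=c+d$ and $\fa=(f_1,\dots,f_c)$, then $\bK(f)\to\bK(f_{c+1},\dots,f_m)\otimes R/\fa$ is a quasi-isomorphism. So taking the coefficient of $e_{c+1}\wedge\cdots\wedge e_m$ gives an isomorphism
\begin{equation}\label{eqn:top}
\rH_d(\bK(f))\cong(\fa:I)/\fa .
\end{equation}
We will use the acyclicity lemma in the following form.

\begin{lemma}\label{lem:acyclic}
Let $\bF$ be a bounded complex of finite free $R$-modules with $\bF_i=0$ for $i>s$. If its homology is supported on an ideal of grade at least $c$, then $\rH_i(\bF)=0$ for $i>s-c$.
\end{lemma}

\begin{proof}
Take the largest $i$ with $\rH_i(\bF)\ne0$, and an associated prime $P$ of this module. The cokernel of $\bF_{i+1}\to\bF_i$ has projective dimension at most $s-i$ and has depth $0$ at $P$. By the Auslander--Buchsbaum formula, $s-i\ge\depth R_P\ge c$.
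\end{proof}

\section{Licci ideals.}

In this section we fix integers $c,d,t\ge1$ and put $m=c+d$.

\subsection{Sets $S_j$.}

Let $\Lambda$ be the lattice with basis $a_1,\dots,a_c,x_1,\dots,x_d,y_1,\dots,y_t$ and the following symmetric form: each basis vector has norm $1$, we have $(x_i,y_l)=-1$ for all $i,l$, and all other pairs of distinct basis vectors are orthogonal. Write
\[
(\epsilon_1,\dots,\epsilon_m)=(a_1,\dots,a_c,x_1,\dots,x_d),\qquad
(\epsilon'_1,\dots,\epsilon'_{c+t})=(a_1,\dots,a_c,y_1,\dots,y_t).
\]
For $\nu\in\Lambda$, let $h(\nu)$ be the sum of all coordinates, and let the {\bf level} $z(\nu)$ be the sum of the $y$-coordinates. Enlarge $\Lambda$ to $\tL=\Lambda\oplus\bZ\xi\oplus\bZ\eta$, where the form, $h$ and $z$ vanish on $\bZ\xi\oplus\bZ\eta$, where $(\eta,\nu)=z(\nu)$, and where $(\xi,\nu)$ is the sum of the $x$-coordinates of $\nu$. The form on $\tL$ is nondegenerate. The setup is symmetric under exchanging $(x,d,\xi)$ with $(y,t,\eta)$. For $\mu\in\tL$, $\nu\in\Lambda$ and $j\in\bZ$, define the integers
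\[
q(\mu)=\tfrac12\big((\mu,\mu)-h(\mu)\big),\qquad q_j(\nu)=q(\nu+j\eta)=q(\nu)+jz(\nu).
\]
Note that $q(\mu+\mu')=q(\mu)+q(\mu')+(\mu,\mu')$.

The {\bf simple roots} are the vectors $\epsilon_i-\epsilon_{i+1}$ and $\epsilon'_i-\epsilon'_{i+1}$. They form the diagram $T_{c-1,d+1,t+1}$. All have level $0$, except for $a_c-y_1$, which has level $-1$. Their reflections generate a group $W$ that preserves $h$, $q$ and each coset of $\Lambda$ in $\tL$. Any $\beta\in Wa_1$ has $(\beta,\beta)=h(\beta)=1$, so $q(\beta)=0$ and $q(-\beta)=1$. Given such a $\beta$, we put $\kappa=z(\beta)$ and
\begin{equation}\label{eqn:S}
S_j=\{\nu\in\Lambda \mid q_j(\nu)\le0,\quad q_j(\nu+\beta)\le0,\quad -\kappa<z(\nu)\le0\}.
\end{equation}

The vectors $\bar y_l=y_l+x_1+\cdots+x_d$ are orthogonal to all $\epsilon_i$. If $\nu=\sum\nu_i\epsilon_i+\sum n_l\bar y_l$ has level $z=\sum n_l$, then
\begin{equation}\label{eqn:coords}
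h(\nu)=\sum\nu_i+(d+1)z,\qquad
q_j(\nu)=\sum\binom{\nu_i}{2}+\sum\binom{n_l}{2}-d\binom{z+1}{2}+jz .
\end{equation}
So only finitely many vectors of each level have $q_j\le0$, and $S_j$ is finite.

\begin{lemma}\label{lem:levels}
Suppose that $q_j(\nu)\le0$.
\begin{compactenum}[\rm (a)]
\item If $z(\nu)=0$, then $\nu$ is a sum of distinct $\epsilon_i$, and $q_j(\nu)=0$.
\item If $z(\nu)=1$, then $h(\nu)\ge j+1$.
\item If $z(\nu)=-1$, then $h(\nu)\le j+c-2$.
\item Let $j=d$ and $h(\nu)=d+1$. Then $z(\nu)\ne2$, and if $z(\nu)=1$ then $\nu$ is one of the $\bar y_l$.
\end{compactenum}
\end{lemma}

\begin{proof}
We use \eqref{eqn:coords} and the inequality $\binom s2\ge\max(0,-s,s-1)$ for integers $s$. In (a), all $\nu_i$ and $n_l$ must be $0$ or $1$, and $\sum n_l=0$. In (b), $q_j(\nu)\ge-\sum\nu_i-d+j=j+1-h(\nu)$. In (c), some $n_l$ is negative, so $q_j(\nu)\ge\sum(\nu_i-1)+1-j=h(\nu)+2-c-j$. In (d), level $2$ would give $q_d(\nu)\ge-\sum\nu_i-d=1$. In level $1$, all $\nu_i$ and $n_l$ must be $0$ or $1$, with $\sum\nu_i=0$ and $\sum n_l=1$.
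\end{proof}

\begin{lemma}\label{lem:cross}
Let $\beta\in Wa_1$ and suppose that $q_j(\nu)\le0$ and $q_j(\nu+\beta)\le0$.
\begin{compactenum}[\rm (a)]
\item If $z(\nu)\le0<z(\nu+\beta)$, then $h(\nu)\ge j$ and one of $q_j(\nu)$, $q_j(\nu+\beta)$ is zero. If moreover $h(\nu)=j$, then $q_j(\nu+\beta)=0$.
\item If $z(\nu)<0\le z(\nu+\beta)$, then $h(\nu)\le j+c-2$.
\end{compactenum}
\end{lemma}

\begin{proof}
Put $\mu=\nu+j\eta$, and let $s=0$ in case (a) and $s=-1$ in case (b). Choose a sequence of simple reflections that takes $\beta$ to $a_1$, and apply it to the pair $\mu,\mu+\beta$. At the start, exactly one member of the pair has level at most $s$. At the end, the two have the same level. So at some step a member $\theta$ and its reflection lie on different sides of $s+\frac12$. The reflection must be the one in $\alpha=a_c-y_1$. Hence the $\alpha$-string between $\theta$ and its reflection contains vectors of levels $s$ and $s+1$. On this string $h$ is constant, and $q\le q(\theta)\le0$ by convexity.

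In case (a), Lemma~\ref{lem:levels}(a),(b) give $q(\theta)=0$ and $h(\theta)\ge j+1$. In case (b), Lemma~\ref{lem:levels}(c) gives $h(\theta)\le j+c-2$. Since $\theta$ is a $W$-translate of $\mu$ or of $\mu+\beta$, and $h(\mu+\beta)=h(\mu)+1$, the claims follow.
\end{proof}

\subsection{Vertex operators.}

We recall the vertex superalgebra of the lattice $\tL$ from \cite[\S5.4]{kac}. Choose a bimultiplicative sign $\varepsilon$ on $\tL\times\tL$ with $\varepsilon(\alpha,\gamma)\varepsilon(\gamma,\alpha)=(-1)^{(\alpha,\gamma)+h(\alpha)h(\gamma)}$ and with $\varepsilon(b,b)=1$ for each basis vector $b$. Consider the polynomial ring over $\bQ$ on symbols $\alpha(-n)$ of degree $n\ge1$, linear in $\alpha\in\tL$. Let $\alpha(n)$ be the derivation with $\alpha(n)\gamma(-n')=n\delta_{n,n'}(\alpha,\gamma)$, and put
\[
\Gamma^+_\alpha(w)=\exp\Big(\sum_{n\ge1}\alpha(-n)\frac{w^n}{n}\Big),\qquad
\Gamma^-_\alpha(w)=\exp\Big(-\sum_{n\ge1}\alpha(n)\frac{w^{-n}}{n}\Big).
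\]
These satisfy
\begin{equation}\label{eqn:gamma}
\Gamma^-_\alpha(w_1)\Gamma^+_\gamma(w_2)=(1-w_2/w_1)^{(\alpha,\gamma)}\,\Gamma^+_\gamma(w_2)\Gamma^-_\alpha(w_1).
\end{equation}
Let $\cF$ be the subring generated by the coefficients of all $\Gamma_\alpha^+(w)$. Each $\cF_n$ is free of finite rank over $\bZ$, and $\cF_0=\bZ$. Put $V=\bigoplus_{\mu\in\tL}\cF e^\mu$, where $\cF e^\mu$ has parity $h(\mu)$. Then $V\otimes\bQ$ is a vertex superalgebra. Its products $v_{(n)}v'$ satisfy
\begin{equation}\label{eqn:vertex}
\sum_n e^\alpha_{(n)}(ue^\mu)\,w^{-n-1}=\varepsilon(\alpha,\mu)\,w^{(\alpha,\mu)}\,\Gamma^+_\alpha(w)\Gamma^-_\alpha(w)u\;e^{\mu+\alpha},
\qquad [v_{(0)},v'_{(n)}]=(v_{(0)}v')_{(n)},
\end{equation}
where brackets are supercommutators. By \eqref{eqn:gamma}, the operators $e^\alpha_{(n)}$ preserve $V$ and generate it from $e^0$. Since the Borcherds identity has integer coefficients, $V$ is closed under all products. This is the integral form of \cite{borcherds}; see also \cite[\S3]{dg}.

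We give $\cF_ne^\mu$ the {\bf energy} $n+q(\mu)$. Energy is additive for the product $v\cdot v'=v_{(-1)}v'$, and it is preserved by the operators
\[
X_\alpha=e^\alpha_{(q(\alpha)-1)}.
\]
The energy $0$ part of $\cF e^\mu$ is $C_\mu=\cF_{-q(\mu)}e^\mu$. It is zero if $q(\mu)>0$, and it is $\bZ e^\mu$ if $q(\mu)=0$. We need three consequences of \eqref{eqn:gamma} and \eqref{eqn:vertex}.

\begin{enumerate}[(V1)]
\item Let $q(\alpha)=1$. Then $X_\alpha$ is a superderivation of all products. If $(\alpha,\gamma)\ge0$, then $X_\alpha e^\gamma=0$ and $[X_\alpha,X_\gamma]=0$. If $(\alpha,\gamma)=-1$, then $X_\alpha e^\gamma=\varepsilon(\alpha,\gamma)e^{\alpha+\gamma}$ and $[X_\alpha,X_\gamma]=\varepsilon(\alpha,\gamma)X_{\alpha+\gamma}$. In particular, $X_{-\epsilon_i}^2=0$ and $[X_{-\epsilon_i},X_{\epsilon_l}]=\delta_{i,l}$.

\item Let $(\alpha,\alpha)=2$ and $h(\alpha)=0$. Then $[X_\alpha,X_{-\alpha}]$ acts on $\cF e^\mu$ by $\varepsilon(\alpha,\alpha)(\alpha,\mu)$, and $X_\alpha^n/n!$ preserves $V$. Indeed, $X^n_\alpha(ue^\mu)$ is the residue of $\Delta^2$ times an integral symmetric series in $w_1,\dots,w_n$, where $\Delta$ is the Vandermonde determinant, and $\Delta^2$ is the sum of the $n!$ permutations of $w_1^{n-1}w_2^{n-2}\cdots w_{n-1}\Delta$.

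\item If $q(\mu)=q(\mu+\gamma)=0$, then $X_\gamma e^\mu=\pm e^{\mu+\gamma}$. If $q(\mu)=q(\mu+\alpha+\gamma)=0$ and $q(\mu+\gamma)=-r\le0$, then
\[
X_\alpha X_\gamma e^\mu=\pm\binom{(\alpha,\gamma)}{r}e^{\mu+\alpha+\gamma}.
\]
Indeed, $X_\gamma e^\mu$ is given by the coefficient of $w^r$ in $\pm\Gamma^+_\gamma(w)$, and we apply \eqref{eqn:gamma}.
\end{enumerate}

By (V1) and (V2), the operators $\pm X_{\epsilon_l-\epsilon_i}$ are the off-diagonal matrix units of a copy of $\mathfrak{sl}_m$, and the $e^{-\epsilon_i}$ span its standard representation. These operators preserve the energy, the level and the coset of $\Lambda$. Fixing these three gives a summand of $V$ of finite rank. Since the divided powers preserve $V$, the group $\SL_m(R)$ acts on $V\otimes R$ \cite[II.1.20]{jantzen}. It is generated by the $\exp(rX_{\pm\alpha})$ with $r\in R$ and $\alpha=\epsilon_i-\epsilon_{i+1}$, so it preserves all products. A signed permutation matrix sends $e^\mu$ to $\pm e^{\sigma\mu}$ for the corresponding $\sigma\in W$, because $e^\mu$ generates the part of $\cF e^\mu$ of lowest energy. In the same way the $\epsilon_i'$ give an action of $\SL_{c+t}(R)$. Let $G$ be the group of automorphisms of $V\otimes R$ generated by these two groups.

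\subsection{Complexes $\bT^j$.}

\begin{definition}
An element $v\in V\otimes R$ is {\bf admissible of type} $\beta\in Wa_1$ if it is a unit multiple of an element of $Ge^{-a_1}$, and its image in $V\otimes k$ is a multiple of $e^{-\beta}$. We let $f_i(v)$ and $f'_i(v)$ be the coefficients of $e^{-\epsilon_i}$ and $e^{-\epsilon'_i}$ in $v$.
\end{definition}

Thus $f_i(v)=f_i'(v)$ for $i\le c$, and $f(gv)=g\,f(v)$ for $g\in\SL_m(R)$. Fix an admissible $v$ of type $\beta$, and write $f=f(v)$, $I=(f)$ and $D=v_{(0)}$.

\begin{lemma}\label{lem:v}
The element $v$ lies in the sum of the $\cF e^{-\gamma}\otimes R$ for which $a_1-\gamma$ is a sum of simple roots. In particular $z(\gamma)\ge0$ for these $\gamma$, and $\kappa\ge0$. The level $0$ part of $v$ is $\sum f_ie^{-\epsilon_i}$. The operator $D$ commutes with $X_{-\eta}$.
\end{lemma}

\begin{proof}
Let $L_\bQ$ be the span of the vectors $X_{\alpha_1}\cdots X_{\alpha_r}e^{-a_1}$ with all $\alpha_i$ simple, and put $L=L_\bQ\cap V$. If $\alpha$ is simple, then $X_{-\alpha}$ kills $e^{-a_1}$ and commutes with $X_{\alpha'}$ for every other simple root $\alpha'$, by (V1). So by (V2), $L$ is stable under the divided powers of $X_{\pm\alpha}$. Hence $v\in L\otimes R$, which proves the first claim.

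The level $0$ part of $L_\bQ$ is obtained without using $a_c-y_1$, so it is spanned by the $e^{-\epsilon_i}$. Finally, $-\eta$ pairs nonnegatively with $-a_1$ and with each simple root. So $X_{-\eta}$ commutes with $X_{-a_1}$ and with each $X_{\alpha_i}$. By \eqref{eqn:vertex} it commutes with $u_{(0)}$ for all $u\in L$.
\end{proof}

For $j\in\bZ$ we define a complex with differential $D$ by
\[
\bC^j=\bigoplus_{\nu\in\Lambda}C_{\nu+j\eta}\otimes R,
\]
where the summand indexed by $\nu$ has homological degree $h(\nu)$. Up to a unit, $D$ is $G$-conjugate to $X_{-a_1}$. So $D^2=0$ and $\bC^j$ is contractible, by (V1). Since $D$ does not raise the level, the terms of level at most $s$ form a subcomplex $\bC^j(\le s)$. We denote the quotient by $\bC^j(>s)$, and we set
\[
\bT^j=\bC^j(\le0).
\]
We have chain maps $X_{-\eta}\colon\bT^{j+1}\to\bT^j$ and products $\bT^i\otimes\bT^j\to\bT^{i+j}$.

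By Lemma~\ref{lem:levels}(a) and \eqref{eqn:vertex}, the level $0$ part of $\bigoplus_j\bC^j$ is the exterior algebra on the $e^{\epsilon_i}$ over $R[e^{\pm\eta}]$. On it, $X_{-\eta}$ is multiplication by $e^{-\eta}$, and $\sum f_iX_{-\epsilon_i}$ is the Koszul differential. Projecting to level $0$ and setting $e^\eta=1$ gives exact sequences of complexes
\begin{equation}\label{eqn:pi}
0\to\bC^j(\le-1)\to\bT^j\xrightarrow{\ \pi\ }\bK(f)\to0 .
\end{equation}
The maps $\pi$ respect products and satisfy $\pi X_{-\eta}=\pi$.

\begin{lemma}\label{lem:perfect}
The complex $\bC^j(\le s)$ is homotopy equivalent to a bounded minimal complex of finite free modules. Its homology is supported on $I$, and
\[
\rH_\bullet(\bC^j(\le s)\otimes k)=\bigoplus_{z(\nu)\le s<z(\nu+\beta)}X_{-\beta}(C_{\nu+\beta+j\eta}\otimes k).
\]
\end{lemma}

\begin{proof}
The complex $\bC^j\otimes k$ is exact, and its differential is a nonzero multiple of $X_{-\beta}$. This gives the formula, and its right side is finite dimensional.

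Since $\bC^j$ is contractible, the connecting map is a homotopy equivalence from a shift of $\bC^j(>s)$ to $\bC^j(\le s)$. The image of this map lies in finitely many levels, so the total homology is finitely generated. The complex $\bC^j(>s)$ has an exhaustive increasing filtration by level. The successive quotients are bounded complexes of finite free modules with differential $\sum f_iX_{-\epsilon_i}$. On each quotient, $X_{\epsilon_i}$ is a null-homotopy for $f_i$, so the homology is supported on $I$. The filtration also shows that $\bC^j(>s)$ is semi-free, and hence homotopy equivalent to its minimal free resolution. This resolution is bounded by the formula.
\end{proof}

\begin{proposition}\label{prop:trunc}
Suppose that $I$ has grade at least $c$, the unit ideal being allowed.
\begin{compactenum}[\rm (a)]
\item $\rH_\bullet(\bT^j\otimes k)$ is the direct sum of the spaces $X_{-\beta}(C_{\nu+\beta+j\eta}\otimes k)$ for $\nu\in S_j$, and each of them has dimension $1$.
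\item $\rH_i(\bT^j)=0$ for $i<j$, and $\pi$ induces $\rH_i(\bT^j)\cong\rH_i(\bK(f))$ for $i\ge j$.
\end{compactenum}
\end{proposition}

\begin{proof}
(a) In Lemma~\ref{lem:perfect} with $s=0$, only the $\nu\in S_j$ can contribute. Take such a $\nu$ and put $\mu=\nu+j\eta$. By Lemma~\ref{lem:cross}(a), $q(\mu+\beta)=0$ or $q(\mu)=0$. The function $i\mapsto q(\mu+i\beta)$ has second difference $1$. So in the first case $q(\mu+2\beta)>0$, and by exactness $X_{-\beta}$ is injective on the line $C_{\mu+\beta}\otimes k$. In the second case $q(\mu-\beta)>0$, and by exactness $X_{-\beta}$ maps onto the line $C_\mu\otimes k$.

(b) By Lemmas~\ref{lem:perfect} and~\ref{lem:cross}, the minimal complex equivalent to $\bT^j$ lies in degrees $\ge j$, and the one equivalent to $\bC^j(\le-1)$ lies in degrees $\le j+c-2$. By Lemma~\ref{lem:acyclic}, the latter has no homology in degrees $\ge j-1$. Now use \eqref{eqn:pi}.
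\end{proof}

\subsection{Results and proofs.}

\begin{theorem}\label{thm:main}
Let $v$ be admissible of type $\beta$, and suppose that $f=f(v)$ generates a proper ideal of grade at least $c$. Set $\rH_j=\rH_j(\bK(f))$.
\begin{compactenum}[\rm (a)]
\item The mapping cone of $X_{-\eta}\colon\bT^{j+1}\to\bT^j$, shifted down by $j$, is homotopy equivalent to the minimal free resolution of $\rH_j$. This resolution has length at most $c$.
\item Let $\Omega_j$ be the set of $\nu\in S_j\cap S_{j+1}$ such that $\binom{\kappa}{-z(\nu)}\ne0$ in $k$. Then
\[
\dim_k\Tor_i^R(\rH_j,k)=\#\{\nu\in S_j\setminus\Omega_j\mid h(\nu)=i+j\}+\#\{\nu\in S_{j+1}\setminus\Omega_j\mid h(\nu)=i+j-1\}.
\]
\item Let $\Sigma=\{\nu\in\Lambda\mid\nu\in S_{h(\nu)}\}$, and put $\rho(\nu)=-q_{h(\nu)}(\nu)$. The algebra $\rH_\bullet\otimes k$ has a basis $(g_\nu)_{\nu\in\Sigma}$, with $g_\nu$ of degree $h(\nu)$, such that
\[
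g_\nu\, g_{\nu'}=\begin{cases}\pm\dbinom{\rho(\nu)+\rho(\nu')}{\rho(\nu)}\,g_{\nu+\nu'}&\text{if }\nu+\nu'\in\Sigma,\\[6pt] 0&\text{otherwise.}\end{cases}
\]
\end{compactenum}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:trunc}(b) and the identity $\pi X_{-\eta}=\pi$, the only homology of the cone is $\rH_j$, in degree $j$. By Lemma~\ref{lem:perfect}, the cone is homotopy equivalent to a bounded minimal complex of finite free modules. This proves (a), apart from the bound on the length.

For (b), it suffices to find the kernel and cokernel of
\[
X_{-\eta}\colon\rH_\bullet(\bT^{j+1}\otimes k)\to\rH_\bullet(\bT^j\otimes k).
\]
The line indexed by $\nu\in S_{j+1}$ maps to the line indexed by $\nu$ if $\nu\in S_j$, and to zero otherwise. So let $\nu\in S_j\cap S_{j+1}$ and put $r=-z(\nu)$. If $r=0$, the map between the two lines is nonzero, because $\pi X_{-\eta}=\pi$. Suppose that $r>0$. Then
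\[
q_{j+1}(\nu)=q_j(\nu)-r<0,\qquad q_j(\nu+\beta)=q_{j+1}(\nu+\beta)-(\kappa-r)<0 .
\]
So Lemma~\ref{lem:cross}(a) forces $q_{j+1}(\nu+\beta)=0$ and $q_j(\nu)=0$. The two lines are therefore spanned by $X_{-\beta}e^{\nu+\beta+(j+1)\eta}$ and $e^{\nu+j\eta}$. Since $q_{j+1}(\nu)=-r$ and $(\eta,\beta)=\kappa$, (V3) gives
\[
X_{-\eta}X_{-\beta}e^{\nu+\beta+(j+1)\eta}=\pm\binom{\kappa}{r}e^{\nu+j\eta}.
\]
Hence the lines that cancel are exactly those indexed by $\Omega_j$. This proves (b).

Now we bound the length. Since the ideal is proper, $\kappa\ge1$ by Lemma~\ref{lem:v}. Vectors of negative level contribute to (b) only when $i\le c$, by Lemma~\ref{lem:cross}(b). A vector of level $0$ in $S_{j+1}$ also lies in $S_j$, and hence in $\Omega_j$. If $\nu\in S_j\setminus S_{j+1}$ has level $0$, then $q_{j+1}(\nu)=0<q_{j+1}(\nu+\beta)$, so that $q_{j+1}(\nu-\beta)\le0$. Lemma~\ref{lem:cross}(b), applied to $\nu-\beta$ and $j+1$, gives $h(\nu)\le j+c$. This completes (a).

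For (c), recall that the minimal complex equivalent to $\bT^j$ lies in degrees $\ge j$. So $\rH_j\otimes k=\rH_j(\bT^j\otimes k)$, compatibly with products. Let $\nu\in\Sigma$ and $\mu=\nu+h(\nu)\eta$. By Lemma~\ref{lem:cross}(a), $q(\mu+\beta)=0$, which means that $(\mu,\beta)=\rho(\nu)$. The classes $g_\nu=X_{-\beta}e^{\mu+\beta}$ form a basis by Proposition~\ref{prop:trunc}(a). Define $\mu'$ from $\nu'$ in the same way. The derivation $X_{-\beta}$ kills $g_{\nu'}$, and left multiplication by $e^{\mu+\beta}$ is $X_{\mu+\beta}$. Hence
\[
g_\nu\cdot g_{\nu'}=X_{-\beta}\big(X_{\mu+\beta}X_{-\beta}e^{\mu'+\beta}\big).
\]
This class lies in the summand indexed by $\nu+\nu'$, so it vanishes unless $\nu+\nu'\in\Sigma$. In that case $q(\mu+\mu'+\beta)=0$. Since $(\mu+\beta,-\beta)=-\rho(\nu)-1$, (V3) shows that the expression in parentheses is
\[
\pm\binom{-\rho(\nu)-1}{\rho(\nu')}e^{\mu+\mu'+\beta}=\pm\binom{\rho(\nu)+\rho(\nu')}{\rho(\nu)}e^{\mu+\mu'+\beta}.\qedhere
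\]
\end{proof}

To apply this to licci ideals, we show that links can be carried out on admissible elements.

\begin{proposition}\label{prop:link}
Let $v$ be admissible, and suppose that $f_1(v),\dots,f_c(v)$ is a regular sequence generating $\fa$. Then the ideals $(f(v))$ and $(f'(v))$ are linked by $\fa$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove that $(f')=\fa:(f)$. We compute $\rH_d(\bK(f))=\rH_d(\bT^d)$. By Lemma~\ref{lem:levels}(b),(d), the term $\bC^d_d$ has nothing in level $1$, the term $\bC^d_{d+1}$ has nothing in level $2$, and the level $1$ part of $\bC^d_{d+1}$ has basis $u_l=e^{\bar y_l+d\eta}$ for $1\le l\le t$. In particular, each $Du_l$ is a cycle of $\bT^d$.

Let $U\subset\bC^d_{d+1}$ and $U'\subset\bC^d_d$ be the parts of level at least $2$. If $\alpha$ is simple, then $X_{\pm\alpha}$ changes the level by at most $1$. Because of the two empty levels, $U$ and $U'$ are therefore $G$-stable. Since $X_{-a_1}U\subset U'$, we get $DU\subset U'$. Now every cycle of $\bT^d$ in degree $d$ is a boundary in $\bC^d$, and $U$ contributes nothing to its components of level $\le0$. So the classes of the $Du_l$ generate $\rH_d(\bT^d)$.

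The coefficient of $e^{x_1+\cdots+x_d+d\eta}$ in $Du_l$ comes from the component of $v$ in $\cF e^{-y_l}\otimes R$. This component has energy $1=q(-y_l)$, so it is $f'_{c+l}e^{-y_l}$. By (V3) the coefficient is $\pm f'_{c+l}$. Now \eqref{eqn:top} shows that $f'_{c+1},\dots,f'_{c+t}$ generate $(\fa:(f))/\fa$.
\end{proof}

\begin{theorem}\label{thm:licci}
Let $I\subset R$ be a licci ideal of grade $c$ with $c+d_0$ minimal generators. For suitable $d\ge d_0$ and $t$, there is an admissible $v$ with $I=(f(v))$ whose type $\beta$ lies in the sublattice $\Lambda_0$ spanned by $a_1,\dots,a_c,x_1,\dots,x_{d_0},y_1,\dots,y_t$. Parts {\rm (b)} and {\rm (c)} of Theorem~\ref{thm:main} hold for $\rH_\bullet(I;R)$ when each $S_j$ is replaced by $S_j\cap\Lambda_0$.
\end{theorem}

\begin{proof}
Let $I=I_0,I_1,\dots,I_r=R$ be a chain in which $I_s$ and $I_{s+1}$ are linked by $\fa_s$. Choose $d,t\ge1$ so that $I_{s+1}/\fa_s$ can be generated by $t$ elements for even $s$ and by $d$ elements for odd $s$. By descending induction we construct admissible elements $v_s$ such that $I_s$ is generated by $f(v_s)$ for even $s$ and by $f'(v_s)$ for odd $s$. We start with $v_r=e^{-a_1}$.

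Suppose that $v_{s+1}$ has been constructed and has type $\gamma$. By symmetry we may assume that $s$ is odd. There is a $g\in\SL_m(R)$ such that the first $c$ entries of $g\,f(v_{s+1})$ generate $\fa_s$. By (V1), the line $ke^{-\gamma}$ is stable under a Borel subgroup $B\subset\SL_m(k)$ containing the diagonal matrices: take one whose roots $\alpha$ all satisfy $(\alpha,\gamma)\le0$. By the Bruhat decomposition, the image of $g$ in $\SL_m(k)$ is $b\sigma b'$, where $b$ is lower unitriangular, $\sigma$ is a signed permutation matrix and $b'\in B$. Lift $b$ to a lower unitriangular matrix $\tilde b$ over $R$, and put $v_s=\tilde b^{-1}gv_{s+1}$. This is admissible of type $\sigma\gamma$, and the first $c$ entries of $f(v_s)$ still generate $\fa_s$. By Proposition~\ref{prop:link}, $f'(v_s)$ generates $\fa_s:I_{s+1}=I_s$. This finishes the induction.

Let $v=v_0$ have type $\beta$, and put $\lambda_i=\kappa+(\beta,\epsilon_i)$. After acting by a signed permutation matrix, we may assume that $\lambda_1\ge\cdots\ge\lambda_m$. The number $\lambda_{c+l}$ is the $x_l$-coordinate of $\beta$. No simple root has a positive $x_d$-coordinate, so $\lambda_m\ge0$ by Lemma~\ref{lem:v}. Since $q_1(\epsilon_i+\beta)=\lambda_i$, we have $\epsilon_i\in S_1$ exactly when $\lambda_i=0$. By Proposition~\ref{prop:trunc}, the image of $\rH_1(\bK(f))\to\bK(f)_1\otimes k$ is spanned by the $e_i$ with $\lambda_i=0$. So the $f_i$ with $\lambda_i>0$ generate $I$ minimally. They must be $f_1,\dots,f_{c+d_0}$, and hence $\beta\in\Lambda_0$.

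Write $\nu\in\Lambda$ as $\nu_0+\sum_{l>d_0}n_lx_l$ with $\nu_0\in\Lambda_0$, and put $N=\sum n_l$. Then
\[
q_j(\nu)=q_{j-N}(\nu_0)+\sum\binom{n_l}{2},
\]
and the same holds with $\beta$ added to $\nu$ and $\nu_0$. By Lemma~\ref{lem:cross}(a), it follows that $\nu\in S_j$ if and only if $\nu_0\in S_{j-N}$ and all $n_l$ are $0$ or $1$. Now fix $i$ and form generating functions in a variable $u$ that records $j$. The count in Theorem~\ref{thm:main}(b) for $\Lambda$ is $(1+u)^{d-d_0}$ times the count for $\Lambda_0$. The Betti numbers of $\rH_\bullet(\bK(f))$ and of $\rH_\bullet(I;R)$ are related by the same factor. Cancelling it proves (b) for $\rH_\bullet(I;R)$.

Finally, for $l>d_0$ the class $g_{x_l}$ is represented by a cycle congruent to $\pm e_{c+l}$ modulo $\fm$. So $\rH_\bullet(I;R)\otimes k$ is the quotient of $\rH_\bullet(\bK(f))\otimes k$ by the ideal generated by these classes. Since $\rho(x_l)=0$, this ideal is spanned by the $g_\nu$ with $\nu\notin\Lambda_0$. This proves (c) for $\rH_\bullet(I;R)$.
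\end{proof}

\begin{remark}
The proof computes $v$ and $\beta$ from the matrices that change generators along the chain of links. The $y$-coordinates of $\beta$ add up to $\kappa$, and $\sum\lambda_i=(c-1)\kappa+1$. This is the shape of the pairs of partitions in \cite{gnw2}. For fixed $\beta$, the number of generators of $\rH_j$ does not depend on the characteristic, and the other Betti numbers take their characteristic $0$ values in every characteristic larger than $\kappa$.
\end{remark}

\section{Codimension 3 Pfaffian ideals.}

Let $n\ge2$ and $m=2n+1$. By Buchsbaum--Eisenbud \cite{be}, a perfect Gorenstein ideal of grade 3 with $m$ minimal generators is generated by the signed submaximal Pfaffians $Y_1,\dots,Y_m$ of an alternating $m\times m$ matrix $\phi$ with entries in $\fm$. The generic case is that of $A=k[\phi_{i,l}]$, graded by $\deg\phi_{i,l}=1$. For $0\le i\le n-1$, let $P^i$ be the Betti table of a pure resolution of the form
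\[
0\to A(-2n-1+i)^{\binom mi}\to A(-n-1)^{\binom m{i+1}}\to A(-n+i)^{\binom m{i+1}}\to A^{\binom mi}.
\]
These are the tables of the filtration factors in \cite{sw}.

\begin{theorem}\label{thm:pfaffian}
Let $p$ be the characteristic of $k$, and let $\rH_j$ be the Koszul homology of $Y_1,\dots,Y_m$ over $A$.
\begin{compactenum}[\rm (a)]
\item Let $0\le j\le n-1$. Add the tables $P^i$ for $0\le i\le j$ with $i\equiv j\pmod2$, where $P^i$ is shifted to start in degree $nj+\frac{i+j}2$. The result is the Betti table of $\rH_j$, unless $j$ is odd and $\binom{n}{(j+1)/2}=0$ in $k$. In that case $\Tor_1$ and $\Tor_2$ each have exactly one more basis element, of degree $m(j+1)/2$. Up to a shift, $\rH_{2n-2-j}\cong\Ext^3_A(\rH_j,A)$. The total Betti numbers are the same for every grade 3 Gorenstein ideal with $m$ minimal generators in a local ring with residue field $k$.
\item If $p=0$ or $p>n$, there are modules $M_i$ with Betti table $P^i$ such that, up to shifts of the summands,
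\[
\rH_j\cong\bigoplus_{\substack{0\le i\le\min(j,\,2n-2-j)\\ i\equiv j\ (\mathrm{mod}\ 2)}}M_i\qquad(0\le j\le2n-2).
\]
\end{compactenum}
\end{theorem}

\begin{proof}
(a) Take $c=3$, $d=2n-2$ and $t=1$, so that the simple roots have type $D_m$. Put $\theta=\sum\epsilon_i-\bar y_1$. Then $(\theta,\theta)=4$, $(\theta,\epsilon_i)=1$, $h(\theta)=2$ and $z(\theta)=-1$. The roots of level $1$ are the $\alpha_{i,l}=\epsilon_i+\epsilon_l-\theta$ with $i<l$. They are the images of $y_1-a_3$ under permutations of the $\epsilon_i$, so $\exp(rX_{\alpha_{i,l}})\in G$. The module $L_\bQ$ in the proof of Lemma~\ref{lem:v} is a half-spin representation. It has the basis $e^{-\gamma_J}$, where $J\subset\{1,\dots,m\}$ has even size and
\[
\gamma_J=\sum_{i\notin J}\epsilon_i-(n-|J|/2)\,\theta\ \in Wa_1 .
\]
In the usual model $\bigwedge^{\rm even}\bZ^m$, the vector $e^{-\gamma_J}$ is $\pm e_J$, and $X_{\alpha_{i,l}}$ is multiplication by $\pm e_i\wedge e_l$. Put $\beta=\gamma_\varnothing$, so that $\kappa=n$. For a suitable choice of signs,
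\[
v=\prod_{i<l}\exp(\pm\phi_{i,l}X_{\alpha_{i,l}})\,e^{-\beta}=\sum_J\pm\Pf(\phi_J)\,e^{-\gamma_J},
\]
where $\phi_J$ is the principal submatrix on $J$. This is admissible of type $\beta$, and $f_i(v)=\pm Y_i$. So Theorem~\ref{thm:main} applies to every grade 3 Gorenstein ideal, and to $A$ localized at the variables. In the generic case, $D$ and $X_{-\eta}$ are homogeneous when $C_\mu$ is placed in degree $nh(\mu)-z(\mu)$, so we also obtain the graded Betti numbers.

Write $\nu=\sum u_i\epsilon_i+r\theta$. It has level $-r$, and $h=h(\nu)=\sum u_i+2r$. The conditions \eqref{eqn:S} become $0\le r\le n-1$ and
\[
\sum\binom{u_i}{2}\le r(j+1-h),\qquad\sum\binom{u_i+1}{2}\le(n-r)(h-j).
\]
Let $U^{\pm}(h,r)$ be the set of $\nu$ with given $h$ and $r$ and with all $u_i\in\{0,\pm1\}$, the sign being fixed. Its elements have degree $nh+r$. The second inequality forces $h\ge j$. For $0\le j\le n$, the cases $h=j$, $h=j+1$ and $h\ge j+2$ show that $S_j$ is the union of
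\[
U^-(j,r)\ \ (r\le j),\qquad U^+(j+1,r)\ \ (r\ge j+1-n),\qquad U^+(h,0)\ \ (h\ge j+2),
\]
always with $0\le r\le n-1$.

Now let $j\le n-1$. The only possible element of $S_j\cap S_{j+1}$ of negative level is $\frac{j+1}{2}\theta$, and it occurs exactly when $j$ is odd. If it is not in $\Omega_j$, it contributes to $\Tor_1$ and $\Tor_2$ in degree $m(j+1)/2$. The vectors that lie in only one of $S_j$ and $S_{j+1}$ are listed below, where $0\le i\le j$, $i\equiv j\pmod 2$ and $e=nj+\frac{i+j}2$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\text{set}&\text{size}&\text{degree}\\ \hline
\Tor_0&U^-(j,\frac{j+i}2)&\binom mi&e\\
\Tor_1&U^+(j+1,\frac{j-i}2)&\binom m{i+1}&e+n-i\\
\Tor_2&U^-(j+1,\frac{j+i}2+1)&\binom m{i+1}&e+n+1\\
\Tor_3&U^+(j+2,\frac{j-i}2+1)&\binom mi&e+2n+1-i
\end{array}
\]
There is one exception. When $i=j=n-1$, the set in the third row is replaced by $U^+(n+1,0)$, which has the same size and degree. This gives the Betti table of $\rH_j$. All of the homology modules are perfect of grade 3, so the self-duality of the Koszul complex gives the statement about $\rH_{2n-2-j}$.

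(b) Let $\zeta\in\rH_2$ be the class of the cycle $\sum_{i<l}\phi_{i,l}\,e_i\wedge e_l$. It has degree $m$. Define $M_i$ to be the kernel of $\zeta^{n-i}\colon\rH_i\to\rH_{2n-i}$. Let $O\subset\Spec A/(Y)$ be the open set where $\phi$ has rank $2n-2$; its complement has codimension 7. On $O$ the ideal is locally a complete intersection, so $\rH_\bullet=\bigwedge^\bullet\rH_1$ there. Moreover $\rH_1$ is the image of $\phi$, a bundle of rank $2n-2$, and $\zeta$ is a nondegenerate section of its second exterior power. Since $n!$ is invertible, the Lefschetz decomposition of the exterior algebra of a symplectic space shows that
\[
\bigoplus_i\zeta^{(j-i)/2}\colon\ \bigoplus_iM_i\to\rH_j
\]
is an isomorphism on $O$, where $i$ runs over the range in the statement. Each $\rH_j$ is a maximal Cohen--Macaulay $A/(Y)$-module, so it equals its module of sections over $O$. The same is then true of the kernels $M_i$. Hence the map is an isomorphism everywhere.

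In particular, $\rH_i\cong M_i\oplus\rH_{i-2}(-m)$ for $i\le n-1$. The binomial coefficients in (a) are nonzero in $k$. Subtracting the two Betti tables shows that $M_i$ has table $P^i$, after a shift.
\end{proof}

\begin{remark}\label{rmk:correction}
The arXiv version of \cite{sw} states the pure filtration over $\bZ$. After localizing at $p$ and the variables, such a filtration would bound the Betti numbers by the sum of the $P^i$. So by (a), small primes must be excluded from that statement.

For $j=1$ the extra syzygy can be seen by hand. The module $\rH_1$ is generated by the $m$ columns of $\phi$. The Koszul relation $e_i\wedge e_l$ gives a relation of degree $n-1$ on them, whose entries are the signed Pfaffians obtained by deleting $i$, $l$ and one more index. By Euler's identity, the sum of these relations with coefficients $\phi_{i,l}$ is $\pm n(Y_1,\dots,Y_m)$. If $p$ divides $n$, this is a linear syzygy, and $P^1$ has none. For example, for five Pfaffians in characteristic 2 the Betti numbers of $\rH_1$ are $5,11,11,5$, while in every other characteristic they are $5,10,10,5$.
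\end{remark}

\end{document}
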